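\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Symmetry breaking in the Dunkl--Hardy inequality]{Symmetry breaking in the $L^p$ Hardy inequality for the Dunkl gradient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It has been an open question whether the $L^p$ Hardy inequality for the Dunkl gradient holds, below the homogeneous dimension, with the constant suggested by radial functions. This is known for $p=2$. We show that the answer is negative for every other $p\in(1,\infty)$, already for groups of order two. The key is an explicit second variation in the direction of Dunkl's spherical harmonics. We also prove that the radial constant is optimal for $p>2$ if the multiplicities are small or $p$ is close to $2$, and we give an explicit Hardy inequality for all root systems and all subcritical exponents. As an application, we obtain symmetry breaking in the $L^p$ Sobolev inequality for the Dunkl gradient.
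\end{abstract}

\maketitle

\section{Introduction}

Many sharp inequalities of Euclidean analysis have counterparts for Dunkl operators, in which the dimension is replaced by a real parameter. In $L^2$, this can often be read off from an expansion into spherical harmonics. For other exponents the situation is much less clear, since Dunkl operators do not obey the chain rule. A basic instance is Hardy's inequality. In the present paper, we decide whether its sharp constant carries over.

We first describe the setting. Let $R\subset\R^N$ be a reduced root system with $|\alpha|^2=2$ for all $\alpha\in R$, let $R_+$ be a positive subsystem, and let $G$ be the group generated by the reflections $\sigma_\alpha$. We write $\sigma_\alpha f=f\circ\sigma_\alpha$. For a $G$-invariant function $k:R\to[0,\infty)$, the Dunkl gradient \cite{D} is
\[
\nabla_kf(x)=\nabla f(x)+\sum_{\alpha\in R_+}k(\alpha)\frac{f(x)-f(\sigma_\alpha x)}{\langle\alpha,x\rangle}\,\alpha .
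\]
All norms $\|\cdot\|_p$ refer to the weight $w_k(x)=\prod_{\alpha\in R_+}|\langle\alpha,x\rangle|^{2k(\alpha)}$. We put
\[
\gamma=\sum_{\alpha\in R_+}k(\alpha),\qquad D=N+2\gamma,\qquad \lambda=\frac{D-p}{p},
\]
and we always assume $1<p<D$. Our subject is the best constant
\begin{equation}\label{H}
H_k(p)=\inf_f\frac{\|\nabla_kf\|_p}{\|f/|x|\,\|_p},
\end{equation}
where $f\neq0$ runs through the real functions in $C_c^\infty(\R^N\setminus\{0\})$. As $p<D$, a radial cutoff shows that $C_c^\infty(\R^N)$ gives the same infimum.

For radial $f$, the quotient in \eqref{H} is that of the one-dimensional Hardy inequality with weight $r^{D-1}$. Hence $H_k(p)\le\lambda$, and we call $\lambda$ the \emph{radial constant}. It remains the infimum over all $G$-invariant functions, on which $\nabla_k=\nabla$; see Anoop and Parui \cite{AP}. Without invariance, one has $H_k(2)=(D-2)/2$, by the sharp Pitt inequality of Gorbachev, Ivanov and Tikhonov \cite{GIT1}; see also \cite{V1}. Velicu \cite{V1} proved $H_k(p)\ge\lambda-2\gamma$, which has content for $p<D/(1+2\gamma)$. In the supercritical range $p>D$, Tang, Chen, Shen and Jin \cite{TCSJ} showed that the radial constant $(p-D)/p$ is sharp. These papers leave open whether
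\begin{equation}\label{Q}
H_k(p)=\lambda\qquad\text{for }1<p<D .
\end{equation}
To our knowledge, \eqref{Q} has not been proved for any $k\ne0$ and $p\neq2$.

Our main result, Theorem \ref{T:main}, shows that $p=2$ is the only exponent for which \eqref{Q} holds in general. If the multiplicities are large, then \eqref{Q} fails for every root system when $1<p<2$, and for every irreducible root system of rank $N$ when $2<p<N$. For any given $p>2$, it also fails for a single reflection acting in high dimension. The reason is that the radial component of $\nabla_k$ contains a difference term. Its effect on the second variation cancels against the tangential components if $p=2$, but not otherwise. Testing a radial extremal against spherical harmonics is familiar from the Caffarelli--Kohn--Nirenberg inequalities, see \cite{CW} and \cite{FS}.

We complement this by two positive results. Theorem \ref{T:explicit} gives a lower bound for $H_k(p)$ which depends on $p$ and $D$ only. Theorem \ref{T:pos} establishes \eqref{Q} for $p>2$ whenever $\gamma$ is small or $p$ is close to $2$. As a consequence, for irreducible root systems of rank at least three, the interval to the right of $2$ on which \eqref{Q} holds has length of exact order $1/\gamma$ as $\gamma\to\infty$. In Section \ref{S:sob}, we apply the second variation to the Sobolev inequality. There, symmetry breaking occurs for arbitrarily small multiplicities.

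We do not compute $H_k(p)$ in the cases where \eqref{Q} fails, and we do not determine the full set of parameters for which it holds. In particular, we have no sufficient condition for \eqref{Q} when $p<2$.

\section{Preliminaries}

This section collects the facts about Dunkl operators which will be needed, together with two identities for the Dunkl gradient. It ends with the case of rank one, where the phenomenon can be seen directly. General references are \cite{D}, \cite{DX} and \cite{R}.

We use polar coordinates $x=r\theta$ with $\theta\in S=S^{N-1}$, and $\int_S$ denotes integration against $w_k$ times surface measure. Sums over $\alpha$ extend over $R_+$, and $p'=p/(p-1)$. The average of a function $F$ over $G$ is denoted by $F^\natural$.

\subsection{Standard facts}

The components $T_1,\dots,T_N$ of $\nabla_k$ are antisymmetric with respect to $w_k(x)dx$. They satisfy the product rule if one factor is $G$-invariant. Moreover,
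\begin{equation}\label{euler}
\langle x,\nabla_kf\rangle=r\partial_rf+Cf,\qquad\text{where } C=\sum_\alpha k(\alpha)(1-\sigma_\alpha).
\end{equation}
The Dunkl Laplacian $\Delta_k=\sum_jT_j^2$ commutes with $G$, and acts on radial functions as $\partial_r^2+(D-1)r^{-1}\partial_r$. Its explicit form gives
\begin{equation}\label{gamma}
\tfrac12\Delta_k(g^2)-g\Delta_kg=|\nabla g|^2+\sum_\alpha k(\alpha)\frac{(g-\sigma_\alpha g)^2}{\langle\alpha,x\rangle^2}.
\end{equation}

Let $\mathcal H_\ell$ be the space of real homogeneous polynomials of degree $\ell$ annihilated by $\Delta_k$. These spaces are mutually orthogonal on $S$, and they span the restrictions to $S$ of all polynomials. The spherical part of $-\Delta_k$ has the eigenvalue $\ell(\ell+D-2)$ on $\mathcal H_\ell$.

By R\"osler \cite{R}, the heat semigroup $P_t=e^{t\Delta_k}$ has a symmetric, positive kernel with respect to $w_k$, namely
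\[
h_t(x,y)=\mathrm{const}\cdot t^{-D/2}e^{-(|x|^2+|y|^2)/4t}E_k(x/2t,y).
\]
Here the Dunkl kernel $E_k$ satisfies $\nabla_k^yE_k(x,y)=xE_k(x,y)$. It follows, as noted in \cite{ADH}, that
\begin{equation}\label{gradheat}
\nabla_k^yh_t(x,y)=\frac{x-y}{2t}\,h_t(x,y).
\end{equation}
Since $h_t(\,\cdot\,,0)$ is a Gaussian, the semigroup property yields
\begin{equation}\label{gauss}
P_t\bigl(e^{-s|\cdot|^2}\bigr)(x)=(1+4st)^{-D/2}e^{-s|x|^2/(1+4st)}\qquad(s>0).
\end{equation}

\subsection{Two identities for the Dunkl gradient}

\begin{lemma}\label{L:harm}
Let $\ell\ge1$, and let $Y\in\mathcal H_\ell$ satisfy $CY=cY$. Then there is a smooth tangential vector field $t_Y$ on $S$ such that
\begin{equation}\label{sep}
\nabla_k\bigl(\varphi(r)Y(\theta)\bigr)=\Bigl(\varphi'+\frac{c\varphi}{r}\Bigr)Y(\theta)\,\theta+\frac\varphi r\,t_Y(\theta)
\end{equation}
for all $\varphi\in C^1(0,\infty)$. It satisfies
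\begin{equation}\label{tau}
\int_S|t_Y|^2=\tau\int_SY^2,\qquad \tau=\ell(\ell+D-2)+c(D-2-c).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{euler}, the field $t_Y=\nabla_kY-(\ell+c)Y\theta$ on $S$ is tangential. The product rule, applied to $r^{-\ell}\varphi(r)\cdot Y(x)$, gives \eqref{sep}. As $\Delta_kY=0$, integration by parts shows
\[
\int_{\R^N}|\nabla_kY|^2e^{-r^2/2}w_k\,dx=(\ell+c)\int_{\R^N}Y^2e^{-r^2/2}w_k\,dx .
\]
In polar coordinates, this reads $\int_S|\nabla_kY|^2=(\ell+c)(2\ell+D-2)\int_SY^2$. Subtracting the radial contribution $(\ell+c)^2\int_SY^2$, we obtain \eqref{tau}.
\end{proof}

We shall work with the measure $d\mu=r^{-D}w_k(x)dx$, which is invariant under $G$ and under dilations. For real $g\in C_c^1(\R^N\setminus\{0\})$, put
\begin{gather*}
\mathcal E_0(g)=\int r^2|\nabla g|^2d\mu,\qquad
\mathcal E_1(g)=\sum_\alpha k(\alpha)\int r^2\frac{(g-\sigma_\alpha g)^2}{\langle\alpha,x\rangle^2}\,d\mu,\\
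\mathcal C(g)=\int g\,Cg\,d\mu=\frac12\sum_\alpha k(\alpha)\int(g-\sigma_\alpha g)^2d\mu,\qquad
\mathcal V(g)=\int(g-g^\natural)^2d\mu,
\end{gather*}
and $\mathcal E=\mathcal E_0+\mathcal E_1$.

\begin{lemma}\label{L:energy}
For $g$ as above,
\begin{enumerate}
\item $\int r^2|\nabla_kg|^2d\mu=\mathcal E(g)+(D-2)\,\mathcal C(g)$;
\item $\mathcal E(g)\ge(D-1)\mathcal V(g)$ and $\mathcal C(g)\le2\gamma\,\mathcal V(g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
All terms are continuous under $C^1$-convergence with supports in a fixed annulus, so we may take $g$ smooth.

(1) Integration by parts and \eqref{euler} give
\[
\int|\nabla_kg|^2r^{2-D}w_k\,dx=-\int g\Delta_kg\;r^{2-D}w_k\,dx+(D-2)\int g\,(r\partial_rg+Cg)\,d\mu .
\]
Here $\int g\,r\partial_rg\,d\mu=0$ by dilation invariance. The first term on the right equals $\mathcal E(g)$, by \eqref{gamma} and because $\Delta_kr^{2-D}=0$ away from the origin.

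(2) Drop the radial derivative in $\mathcal E(g)$. By \eqref{gamma}, what remains on each sphere is the quadratic form of the spherical part of $-\Delta_k$. Polynomials are dense in $C^1(S)$, so this form dominates $D-1$ times the squared $L^2$-distance from the constants. That distance is at least the distance from the $G$-invariant functions, which proves the first inequality. The second holds since $\int(g-\sigma_\alpha g)^2d\mu\le4\mathcal V(g)$.
\end{proof}

\subsection{The real line}\label{S:rank1}

Let $N=1$ and $k>0$, so that $D=2k+1$. On odd functions, $\nabla_kf=|x|^{-2k}(|x|^{2k}f)'$. Truncations of $\operatorname{sgn}(x)|x|^{-\lambda}$ therefore show that
\begin{equation}\label{rank1}
H_k(p)\le 2k-\lambda=D/p' .
\end{equation}
This is less than $\lambda$ precisely when $p<2D/(D+1)$. So in rank one, odd functions already rule out \eqref{Q} for small $p$. They give no information for $p>2$.

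\section{A Hardy inequality for all subcritical exponents}

That $H_k(p)>0$ can be deduced from the weighted estimates for Riesz potentials in \cite{GIT2} together with the $L^p$-boundedness of the Riesz transforms \cite{AS}. The following argument avoids Riesz transforms and gives a constant which depends on the root system only through $D$. Its last step is the usual Schur test with power weights, as in \cite{GIT2}.

\begin{theorem}\label{T:explicit}
For every root system, every $k\ge0$ and $1<p<D$,
\[
H_k(p)\ge\sqrt{\frac{8}{\pi(D-1)}}\;
\frac{\Gamma\bigl(\frac D{2p}\bigr)\,\Gamma\bigl(\frac D{2p'}+\frac12\bigr)}{\Gamma\bigl(\frac D{2p}-\frac12\bigr)\,\Gamma\bigl(\frac D{2p'}\bigr)} .
\]
\end{theorem}

\begin{proof}
Write $f=-\int_0^\infty P_t\Delta_kf\,dt$ and integrate by parts. By \eqref{gradheat},
\begin{equation}\label{pointwise}
|f(x)|\le\int K(x,y)|\nabla_kf(y)|w_k(y)dy,\qquad K(x,y)=\int_0^\infty\frac{|x-y|}{2t}h_t(x,y)\,dt .
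\end{equation}
From \eqref{gradheat} and the identity $\sum_j(T_jy_j-y_jT_j)=N+2\sum_\alpha k(\alpha)\sigma_\alpha$ we get
\[
\partial_th_t(x,y)=\frac{|x-y|^2}{4t^2}h_t(x,y)-\frac1{2t}\Bigl(Nh_t(x,y)+2\sum_\alpha k(\alpha)h_t(x,\sigma_\alpha y)\Bigr).
\]
We integrate this against $\phi(y)=e^{-s|y|^2}$. Since $\phi$ is $G$-invariant,
\[
\int|x-y|^2h_t(x,y)\phi(y)w_k(y)dy=(4t^2\partial_t+2Dt)P_t\phi(x).
\]
Now integrate by parts in $t$. The boundary terms vanish by \eqref{gauss}, as $D>1$, and thus
\begin{equation}\label{second}
\int_0^\infty t^{-3/2}\!\int|x-y|^2h_t(x,y)\phi(y)w_k(y)\,dy\,dt=2(D-1)\int_0^\infty t^{-1/2}P_t\phi(x)\,dt .
\end{equation}
By Tonelli's theorem, \eqref{second} extends to
\[
\phi(y)=|y|^{-a}=\frac1{\Gamma(a/2)}\int_0^\infty s^{a/2-1}e^{-s|y|^2}ds,\qquad 1<a<D.
\]
For this $\phi$, formula \eqref{gauss} and the substitution $v=4st$ give
\[
\int_0^\infty t^{-1/2}P_t\phi(x)\,dt=\sqrt\pi\,\kappa(a)|x|^{1-a},\qquad
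\kappa(a)=\frac{\Gamma(\frac{a-1}2)\Gamma(\frac{D-a}2)}{2\,\Gamma(\frac a2)\Gamma(\frac{D-a+1}2)} .
\]
The Cauchy--Schwarz inequality in $(t,y)$ and \eqref{second} now imply
\begin{equation}\label{schur}
\int K(x,y)|y|^{-a}w_k(y)dy\le A(a)|x|^{1-a},\qquad A(a)=\sqrt{\tfrac\pi2(D-1)}\;\kappa(a).
\end{equation}

Take $a=D/p$ and $a'=D+1-a=1+a(p-1)$. Both lie in $(1,D)$, and $A(a')=A(a)$. H\"older's inequality in \eqref{pointwise} and \eqref{schur} yield
\[
\frac{|f(x)|^p}{|x|^p}\le A(a)^{p-1}|x|^{-a'}\int K(x,y)|\nabla_kf(y)|^p|y|^{a'-1}w_k(y)dy .
\]
Integrate in $x$, using the symmetry of $K$ and \eqref{schur} with $a'$. This gives $H_k(p)\ge A(a)^{-1}$, as asserted.
\end{proof}

\begin{remark}
As $p\downarrow1$, the bound decays like $p-1$. By \eqref{rank1}, this is the correct order for a bound in terms of $p$ and $D$.
\end{remark}

\section{Failure of the radial constant}

\subsection{The criterion and its consequences}

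The following is the main result of the paper.

\begin{theorem}\label{T:main}
Let $1<p<D$. Suppose that there is a nonzero $Y\in\mathcal H_\ell$ with $\ell\geq1$ and $CY=cY$, such that
\begin{equation}\label{crit}
Q:=\ell(\ell+D-2)+(p-2)\,c\,\Bigl(c+2-\frac Dp\Bigr)<0 .
\end{equation}
Then $H_k(p)<\lambda$. This applies in each of the following cases:
\begin{enumerate}
\item $1<p<2$, $R$ is arbitrary, and $\gamma\ge\gamma_0(R,N,p)$;
\item $R$ is irreducible of rank $N\ge3$, $2<p<N$, and $\gamma\ge\gamma_0(N,p)$;
\item $p>2$, $R=\{\pm\sqrt2e_1\}$, $k>\dfrac{p}{2(p-2)}$, and $N\ge N_0(k,p)$.
\end{enumerate}
In particular, for every $p\in(1,\infty)$ with $p\neq2$ there is a reflection group of order two and a multiplicity for which \eqref{Q} fails.
\end{theorem}

\subsection{Reduction to the sphere}

We use the ground state substitution $u=r^\lambda f$, familiar from the Euclidean theory (cf.\ \cite{FrS}). As $r^\lambda$ is $G$-invariant and $(\lambda+1)p=D$,
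\begin{equation}\label{subst}
\|f/|x|\,\|_p^p=\int|u|^pd\mu,\qquad \|\nabla_kf\|_p^p=\int|r\nabla_ku-\lambda u\theta|^pd\mu .
\end{equation}

\begin{lemma}\label{L:sphere}
Let $\Phi\ne0$ be real, smooth on $\R^N\setminus\{0\}$ and homogeneous of degree zero. Then
\[
H_k(p)^p\int_S|\Phi|^p\le\int_S|\nabla_k\Phi-\lambda\Phi\theta|^p .
\]
\end{lemma}

\begin{proof}
Fix a nonzero real $\eta\in C_c^\infty(\R)$, and insert $u=\eta(n^{-1}\log r)\Phi$ into \eqref{subst}. In the variable $s=n^{-1}\log r$, the two integrals become $n\int|\eta|^pds\int_S|\Phi|^p$ and
\[
n\int_\R\int_S\bigl|\eta(s)(\nabla_k\Phi-\lambda\Phi\theta)+n^{-1}\eta'(s)\Phi\theta\bigr|^p\,ds .
\]
Divide by $n$ and let $n\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}

Normalize $Y$ by $\int_SY^2=1$, and take $\Phi=1+\varepsilon Y(\theta)$. By \eqref{sep},
\[
|\nabla_k\Phi-\lambda\Phi\theta|^2=\bigl(\lambda+\varepsilon(\lambda-c)Y\bigr)^2+\varepsilon^2|t_Y|^2\quad\text{on }S .
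\]
Since $\lambda>0$, we may expand the $p/2$-th power uniformly on $S$. The linear terms integrate to zero because $\ell\ge1$. With \eqref{tau}, we obtain
\begin{multline*}
\int_S|\nabla_k\Phi-\lambda\Phi\theta|^p-\lambda^p\int_S|\Phi|^p\\
=\frac p2\,\lambda^{p-2}\Bigl[(p-1)\bigl((\lambda-c)^2-\lambda^2\bigr)+\tau\Bigr]\varepsilon^2+O(\varepsilon^3).
\end{multline*}
The bracket equals
\[
\ell(\ell+D-2)+(p-2)c^2+c\bigl(D-2-2(p-1)\lambda\bigr).
\]
As $D-2-2(p-1)\lambda=(p-2)(2-D/p)$, this is $Q$. If $Q<0$, then Lemma \ref{L:sphere} with small $\varepsilon\neq0$ gives $H_k(p)<\lambda$. It remains to exhibit $Y$ in the three cases.

(1) Take $Y=\prod_\alpha\langle\alpha,x\rangle$, so that $\ell=|R_+|$. Then $\sigma_\alpha Y=-Y$ for all $\alpha$, whence $c=2\gamma$. The polynomial $\Delta_kY$ is alternating and of lower degree, so it vanishes. We find
\[
Q=\ell(\ell+N-2+2\gamma)-2\gamma(2-p)\Bigl(\frac{2\gamma}{p'}+2-\frac Np\Bigr),
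\]
which is negative for large $\gamma$.

(2) On linear forms, $C$ acts by
\begin{equation}\label{M}
C\langle v,\cdot\,\rangle=\langle Mv,\cdot\,\rangle,\qquad Mv=\sum_\alpha k(\alpha)\langle\alpha,v\rangle\alpha .
\end{equation}
The symmetric matrix $M$ commutes with $G$ and has trace $2\gamma$. By irreducibility, $M=(2\gamma/N)I$. For $Y=x_1$ we thus get
\begin{equation}\label{Qirr}
Q=D-1-(p-2)\frac{2\gamma}N\Bigl(\frac Dp-\frac DN-1\Bigr).
\end{equation}
For $2<p<N$, this is negative for large $\gamma$.

(3) Again take $Y=x_1$. Now $c=2k$, and
\[
Q=\Bigl(1-\frac{2k(p-2)}p\Bigr)D-1+4k(k+1)(p-2).
\]
The coefficient of $D=N+2k$ is negative by assumption. Hence $Q<0$ for large $N$. \qed

\section{Two ranges in which the radial constant is optimal}

Both $k=0$ and $p=2$ turn out to be stable under perturbation within the range $p\geq2$.

\begin{theorem}\label{T:pos}
Let $2\le p<D$. Then $H_k(p)=\lambda$, provided that
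\[
\text{\rm(i)}\quad\gamma\le\frac1{6p^2}\qquad\text{or}\qquad\text{\rm(ii)}\quad p-2\le\frac1{D\,(2+\log|G|)} .
\]
\end{theorem}

\begin{proof}
We keep the notation of \eqref{subst}, and put $m=p/2$ and $b=r\nabla_ku$. By \eqref{euler},
\begin{equation}\label{square}
|b-\lambda u\theta|^2=\lambda^2u^2+|b|^2-2\lambda u\,(r\partial_ru+Cu).
\end{equation}
For $p=2$, the assertion follows from this and Lemma \ref{L:energy}(1), since $2\lambda=D-2$. So let $m>1$. We shall use the tangent inequality
\begin{equation}\label{tangent}
s^m\ge s_0^m+ms_0^{m-1}(s-s_0)\qquad(s,s_0\ge0).
\end{equation}

\smallskip
\noindent\emph{Case} (i). Put $\psi=|u|^{p-2}u$ and $g=|u|^{m-1}u\in C^1_c$. Apply \eqref{tangent} to \eqref{square} with $s_0=\lambda^2u^2$. As $\int\psi\,r\partial_ru\,d\mu=0$, it suffices to show
\begin{equation}\label{goal}
\int|u|^{p-2}|b|^2d\mu\ge2\lambda\int\psi\,Cu\,d\mu .
\end{equation}
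We start with two pointwise estimates. Let $\sigma=\sigma_\alpha$. Then
\begin{align}
|u|^{m-1}(u-\sigma u)&=\rho\cdot(g-\sigma g)\quad\text{with some }\rho\in[0,2],\label{el1}\\
(u-\sigma u)(\psi-\sigma\psi)&\le2(g-\sigma g)^2.\label{el2}
\end{align}
Both are clear where $u=0$. Elsewhere, we may assume by homogeneity that $u=1$ and $\sigma u=t$. If $t\ge0$, they follow from $|1-t|\le|1-t^m|$ and $t+t^{p-1}\ge2t^m$. If $t=-s<0$, they follow from $1+s\le2(1+s^m)$ and $s+s^{p-1}\le1+s^p$.

By \eqref{el1},
\[
|u|^{m-1}b=\frac1m\,r\nabla_kg+r\sum_\alpha k(\alpha)\frac{e_\alpha}{\langle\alpha,x\rangle}\,\alpha
\qquad\text{with }|e_\alpha|\le2|g-\sigma_\alpha g| .
\]
By the Cauchy--Schwarz inequality, the last term has squared $L^2(\mu)$-norm at most $8\gamma\,\mathcal E(g)$. Since $D>2$, Lemma \ref{L:energy}(1) gives
\[
\Bigl(\int|u|^{p-2}|b|^2d\mu\Bigr)^{1/2}\ge\Bigl(\frac2p-\sqrt{8\gamma}\Bigr)\mathcal E(g)^{1/2}.
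\]
On the other hand, \eqref{el2}, Lemma \ref{L:energy}(2) and $\lambda\le(D-1)/p$ imply
\[
2\lambda\int\psi\,Cu\,d\mu\le4\lambda\,\mathcal C(g)\le\frac{8\gamma}p\,\mathcal E(g).
\]
Thus \eqref{goal} holds if $\sqrt{8\gamma}\,(1+p^{-1/2})\le2/p$. This follows from (i), because $\sqrt{4/3}\,(1+2^{-1/2})<2$.

\smallskip
\noindent\emph{Case} (ii). Here we average over $G$ before linearizing. Put
\[
U=\bigl((u^2)^\natural\bigr)^{1/2},\qquad g=U^{m-1}u,\qquad \xi=r\nabla U/U,
\]
with $\xi=0$ where $U=0$. The function $U$ is Lipschitz and $G$-invariant, and $|u|\le|G|^{1/2}U$. Hence $g\in C_c^1$ and $U\xi$ is bounded. Moreover, $\xi$ is $G$-equivariant and $(g^2)^\natural=U^p$. Below, we omit the argument $g$ from $\mathcal E,\mathcal C,\mathcal V$.

Apply Jensen's inequality on each $G$-orbit, and then \eqref{tangent} with $s_0=\lambda^2U^2$. We have $\int U^{p-2}u\,r\partial_ru\,d\mu=p^{-1}\int r\partial_r(U^p)\,d\mu=0$, so that
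\begin{equation}\label{lin}
\|\nabla_kf\|_p^p\ge\lambda^p\int U^pd\mu+m\lambda^{p-2}\,(B-2\lambda\,\mathcal C),\qquad B=\int U^{p-2}|b|^2d\mu .
\end{equation}
As $U$ is invariant, $U^{m-1}b=r\nabla_kg-(m-1)g\xi$. Put $Z=\int g^2|\xi|^2d\mu=\int U^p|\xi|^2d\mu$. Averaging over $G$ shows that
\[
\int g\,\langle r\nabla g,\xi\rangle\,d\mu=\frac12\int\langle r\nabla(U^p),\xi\rangle\,d\mu=mZ,
\]
and hence $m^2Z\le\mathcal E_0$. The difference part of $\nabla_k$ contributes to $\int g\langle r\nabla_kg,\xi\rangle d\mu$ the term
\[
J=\frac12\sum_\alpha k(\alpha)\int r\,(g-\sigma_\alpha g)^2\frac{\langle\alpha,\xi\rangle}{\langle\alpha,x\rangle}\,d\mu ;
\]
here we have symmetrized with respect to $\sigma_\alpha$. Since $\int(g-\sigma_\alpha g)^2\langle\alpha,\xi\rangle^2d\mu\le8Z$,
\[
|J|\le\sqrt{2\gamma\,\mathcal E_1Z}\le\tfrac12\sqrt{2\gamma}\,\bigl(\mathcal E_1+m^{-2}\mathcal E_0\bigr).
\]
Expanding the square in $B$ and using Lemma \ref{L:energy}(1), we obtain
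\begin{align*}
B-(D-2)\,\mathcal C&=\mathcal E_0+\mathcal E_1-(m^2-1)Z-2(m-1)J\\
&\ge\bigl(1-(m-1)\sqrt{2\gamma}\,\bigr)\bigl(\mathcal E_1+m^{-2}\mathcal E_0\bigr).
\end{align*}
Condition (ii) implies $(m-1)\sqrt{2\gamma}\le\sqrt D/(4D)\le1/4$. Further, $2\lambda\le D-2$. By Lemma \ref{L:energy}(2), inequality \eqref{lin} therefore leads to
\begin{equation}\label{gain}
\|\nabla_kf\|_p^p\ge\lambda^p\int U^pd\mu+\frac{3(D-1)}{2p}\,\lambda^{p-2}\,\mathcal V .
\end{equation}

It remains to compare $U^p$ with $|u|^p$. Where $U>0$, put $y=|u|/U\in[0,|G|^{1/2}]$. By Taylor's formula at $y=1$,
\[
y^p-1-m(y^2-1)\le\frac L2(y-1)^2,\qquad L=p\bigl((p-1)|G|^{m-1}-1\bigr).
\]
We average over $G$, using $(y^2)^\natural=1$ and $|u^\natural|/U\le y^\natural\le1$. This gives
\[
(y^p)^\natural-1\le L(1-y^\natural)\le L\bigl(1-(u^\natural/U)^2\bigr).
\]
Multiplying by $U^p$ and integrating, we arrive at
\begin{equation}\label{loss}
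\int|u|^pd\mu\le\int U^pd\mu+L\,\mathcal V .
\end{equation}
By (ii), $(p-1)|G|^{m-1}\le e^{1/(2D)}\le1+1/D$. Consequently
\[
\lambda^2L\le\frac{(D-p)^2}{pD}\le\frac{D-1}p .
\]
Together with \eqref{gain} and \eqref{loss}, this proves $\|\nabla_kf\|_p^p\ge\lambda^p\int|u|^pd\mu$.
\end{proof}

For large multiplicities, condition (ii) has the right order of magnitude.

\begin{corollary}
Let $R$ be irreducible of rank $N\ge3$. Let $p_k$ be the supremum of those $q\in[2,D)$ for which \eqref{Q} holds at every $p\in[2,q]$. Then, as $\gamma\to\infty$,
\[
\frac1{4+2\log|G|}\le\liminf\gamma\,(p_k-2)\le\limsup\gamma\,(p_k-2)\le\frac{N^2}{N-2}.
\]
\end{corollary}

\begin{proof}
The lower bound follows from Theorem \ref{T:pos}(ii). For the upper bound, put $p=2+s/\gamma$ in \eqref{Qirr}. Then $Q/(2\gamma)\to1-s(N-2)/N^2$, and Theorem \ref{T:main} applies if $s>N^2/(N-2)$.
\end{proof}

\section{An application: Symmetry breaking in the Sobolev inequality}\label{S:sob}

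Let $p^*=Dp/(D-p)$, and let $\Sigma_k(p)$ be the infimum of $\|\nabla_kf\|_p/\|f\|_{p^*}$ over the same functions as in \eqref{H}. Sobolev inequalities of this type, with estimates for their constants, were studied by Velicu \cite{V2}. By the theorem of Bliss \cite{B} (see also \cite{T}), the infimum $\Sigma_k^{\rm rad}(p)$ over radial functions is the value of the quotient at
\[
W(r)=(1+r^{p'})^{-\lambda}.
\]
For $k=0$, translations of $W$ form a neutral direction of the second variation. For $k\ne0$ and $p\neq2$ this direction need no longer be neutral, and so no largeness of $k$ is required.

\begin{theorem}\label{T:sob}
Let $1<p<D$. If the matrix $M$ in \eqref{M} has an eigenvalue $c>0$ with
\[
(p-2)(pc-D+2)<0,
\]
then $\Sigma_k(p)<\Sigma_k^{\rm rad}(p)$. In particular, this holds for every $k\neq0$ if $R$ is irreducible of rank $N\ge3$ and $2<p\le N$, and also if $N=1$ and $p<2$.
\end{theorem}

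\begin{proof}
Let $Y$ be a linear form with $CY=cY$ and $\int_SY^2=1$. Put $\varphi=W'$ and $f_\varepsilon=W+\varepsilon\varphi(r)Y(\theta)$. Up to constants, $|\varphi|$ behaves like $r^{p'-1}$ at $0$ and like $r^{-(D-1)/(p-1)}$ at $\infty$. Moreover, $\varphi/W$ and $r\varphi'/\varphi$ are bounded. Hence $\nabla_kf_\varepsilon$ and $f_\varepsilon/r$ belong to $L^p$, and $f_\varepsilon\in L^{p^*}$. Radial cutoffs show that $f_\varepsilon$ is admissible for $\Sigma_k(p)$.

Write $d\nu=r^{D-1}dr$ and $\omega=|\varphi|^{p-2}$. A direct calculation gives
\begin{equation}\label{EL}
(\omega\varphi)'+\frac{D-1}r\,\omega\varphi=-\Lambda W^{p^*-1}
\end{equation}
with a constant $\Lambda>0$. In particular, $\int|\varphi|^pd\nu=\Lambda\int W^{p^*}d\nu$. Differentiating \eqref{EL} and integrating against $\varphi\,d\nu$, we get
\begin{equation}\label{neutral}
\int\omega\Bigl((p-1)\varphi'^2+(D-1)\frac{\varphi^2}{r^2}\Bigr)d\nu=\Lambda(p^*-1)\int W^{p^*-2}\varphi^2d\nu .
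\end{equation}
The boundary terms vanish by the stated asymptotics, here and below.

We now expand in $\varepsilon$. For vectors $A\ne0$ and $B$ and for $|\varepsilon|\le1$, the remainder $|A+\varepsilon B|^p-|A|^p-p\varepsilon|A|^{p-2}\langle A,B\rangle$ is bounded by a constant times $\varepsilon^2(|A|^{p-2}|B|^2+|B|^p)$. In our situation $|A|=|\varphi|$ and $|B|\le\mathrm{const}\cdot|\varphi|/r$. Both $|\varphi|^pr^{-2}$ and $|\varphi|^pr^{-p}$ are $\nu$-integrable, so dominated convergence applies. The linear terms vanish because $\int_SY=0$. By Lemma \ref{L:harm},
\[
\|\nabla_kf_\varepsilon\|_p^p-\Sigma_k^{\rm rad}(p)^p\,\|f_\varepsilon\|_{p^*}^p=\frac p2\,\widetilde Q\,\varepsilon^2+o(\varepsilon^2),
\]
where $\tau=D-1+c(D-2-c)$ and
\[
\widetilde Q=\int\omega\Bigl((p-1)\Bigl(\varphi'+\frac{c\varphi}r\Bigr)^2+\tau\frac{\varphi^2}{r^2}\Bigr)d\nu-\Lambda(p^*-1)\int W^{p^*-2}\varphi^2d\nu .
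\]
Put $I=\int|\varphi|^pr^{-2}d\nu>0$. Integration by parts gives $\int\omega\varphi\varphi'r^{-1}d\nu=-(D-2)I/p$. In view of \eqref{neutral},
\[
\widetilde Q=cI\Bigl(-\frac{2(p-1)(D-2)}p+(p-1)c+D-2-c\Bigr)=\frac{cI}p\,(p-2)(pc-D+2).
\]
This proves the first assertion.

If $R$ is irreducible of rank $N\ge3$ and $p\le N$, then $pc=2\gamma p/N\le D-N<D-2$. If $N=1$, then $pc=p(D-1)>D-2$. This gives the two special cases.
\end{proof}

\end{document}
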